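\documentclass{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\design}[2]{\par\medskip\noindent
  \fbox{\parbox{0.95\columnwidth}{\textbf{#1}\par #2}}\par\medskip}

\title{Graph-Constrained Group Testing\\ from Connectivity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph-constrained group testing, up to $d$ defective vertices or
edges of an $n$-vertex graph must be found by non-adaptive tests that
are walks on the graph. Cheraghchi, Karbasi, Mohajer and Saligrama
showed that $O(d^2T^2\log(n/d))$ tests suffice on nearly regular graphs
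with mixing time $T$ and degree $\Omega(dT^2)$. We show that neither
mixing nor regularity is needed. On every $k$-connected graph with
$k\ge C_0d$, where $C_0$ is an absolute constant, defective vertices
can be identified with $O(d^2\log(n/d))\cdot(\log n)^{O(d/k)}$ tests,
and a factor $(\log n)^{\Omega(d/k)}$ is unavoidable. Connectivity of
order $d\log\log n$ therefore gives the classical unconstrained bound.
For defective edges, $O(d^2\log(|E|/d))$ tests suffice on every
$(2d+1)$-edge-connected graph, whereas a $2d$-edge-connected graph may
require $\Omega(n/d)$. Under the original hypotheses, we remove all
dependence of the number of tests on the mixing time. The designs take
randomized polynomial time, tolerate noise, and allow both ends of the
walks to be prescribed.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper asks how well connected a graph must be
before it stops being an obstacle to group testing. Without
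constraints, $O(d^2\log(N/d))$ random pools identify any $d$ defective
items among $N$ \cite{DH}, and for $d\le\sqrt N$ this is within a factor
$O(\log d)$ of the lower bound \cite{DR,Fur}. We call it the
\emph{classical bound}. In the model of Cheraghchi, Karbasi, Mohajer
and Saligrama \cite{CKMS}, the items are the vertices or the edges of a
graph $G=(V,E)$, and each pool must be the set of items on a walk. The
standard application is network tomography, where a probe follows a
route and is lost if it meets a faulty router or link.

\subsection{Defective Vertices}
The main theorem of \cite{CKMS} concerns graphs with mixing time $T$
and degrees between $D$ and $cD$, where $D=\Omega(c^2dT^2)$. It shows
that random walks achieve the classical bound up to a factor
$O(c^4T^2)$, or $O(c^8dT^4)$ if they must end at a given sink.

A second approach is to fix a connected dominating set, or hub, to
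which any other vertices can be attached \cite{HPWYC,WXMT}.
Censor-Hillel, Ghaffari and Kuhn \cite{CGK} proved that a
$k$-connected graph has a random connected dominating set containing
each vertex with probability $O((\log n)/k)$, and that this is tight.
Their result is not about group testing, but by
Proposition~\ref{prop:complete} below it gives the classical bound for
$k=\Omega(d\log n)$. We know of no better guarantee in terms of vertex
connectivity.

We lower this requirement to $k=\Omega(d\log\log n)$. For smaller $k$,
down to a constant multiple of $d$, we show that the constraints cost a
factor $(\log n)^{\Theta(d/k)}$ in the worst case. The tightness result
of \cite{CGK} is no obstacle, because our random connected sets need
only dominate each given vertex with good probability.

\subsection{Defective Edges}
For edges, the losses in \cite{CKMS} are $O(c^4T^2)$ without a sink and
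$O(c^9dDT^4)$ with one. Harvey, P\u{a}tra\c{s}cu, Wen, Yekhanin and
Chan \cite{HPWYC} treat graphs with $d+1$ edge-disjoint spanning trees,
and hence all $(2d+2)$-edge-connected graphs, with a bound that is
cubic in $d$. Spang and Wootters \cite{SW} attain the classical bound
when the edge connectivity is at least $5d\log n$. They also attain it
when every set $S$ of at most a constant fraction of the vertices has
$\Omega(d|S|)$ outgoing edges.

We attain the classical bound at edge connectivity $2d+1$, and show
that $2d$ is not enough. This improves both of the above results on
edge connectivity. The expansion theorem of \cite{SW} also covers some
graphs with small cuts, which ours does not.

\subsection{Methods}
Each of our pools consists of a random connected set together with a
sparse random sample of the items next to it. This is a randomized form
of the hub idea of \cite{HPWYC,WXMT}. The two main new steps are a
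decomposition of vertex-weighted $k$-connected graphs
(Lemma~\ref{lem:settle}) and a bound on the number of edge sets that a
random spanning tree rarely avoids (Lemma~\ref{lem:count}).

Several ideas are borrowed. The charging argument in
Lemma~\ref{lem:settle} is modeled on moat growing for Steiner trees
\cite{GW}. Passing from weights to distributions by duality is
standard, and is used for connected dominating sets in \cite{EKV}. The
reweighting of spanning trees comes from \cite{AGMOS}, and our union
bound for edges follows the pattern of Karger's cut sampling
\cite{Kar}. The lower bound for vertices iterates a covering gadget of
the kind used in \cite{CGK}, in the spirit of the $\log\log n$ hardness
result of \cite{KN}. The lower bound for edges extends the ring example
of \cite{HPWYC}.

\noindent\textbf{\emph{Other related problems:}}
Adaptive testing on graphs is studied in \cite{KZ}. The papers
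\cite{MHSTL,GRZ} relate connectivity to the number of failures that can
be identified at all. Our concern is the number of non-adaptive tests.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:res} gives
the designs and the results. The upper bounds are proved in
Section~\ref{sec:upper} and the lower bounds in
Section~\ref{sec:lower}. Routine proofs are in the appendix.

\section{Definitions and Notation}\label{sec:def}
Graphs are simple and undirected, $n=|V|$, and $d\ge1$ and $e\ge0$ are
integers. For $B\subseteq V$, the set $\Gamma[B]$ consists of $B$ and
its neighbors. For a function $w$ on a set containing $X$, we write
$w(X)=\sum_{x\in X}w(x)$. By Menger's theorem, any two vertices of a
$k$-connected graph are joined by $k$ internally disjoint paths.

\begin{defn}
A pool \emph{separates} an item $v$ from a set $A$ if it contains $v$
and misses $A$. A boolean matrix, with rows viewed as pools, is
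\emph{$(d,e)$-disjunct} if every item is separated from every set of at
most $d$ other items by more than $e$ rows. For $e=0$ it is called
\emph{$d$-disjunct}.
\end{defn}

Such a matrix identifies up to $d$ defectives despite
$\lfloor e/2\rfloor$ wrong outcomes. Conversely, a matrix that
identifies up to $d+1$ defectives must distinguish $A$ from
$A\cup\{v\}$, so it is $d$-disjunct.

\begin{defn}[\cite{CKMS}]
A matrix is \emph{vertex-consistent} (\emph{edge-consistent}) with $G$
if each row is the vertex set (edge set) of a walk. Walks may repeat
vertices and edges.
\end{defn}

A connected subgraph can be traversed exactly by a walk between any two
of its vertices $s,u$: double every edge outside some $s$--$u$ path and
take an Euler trail. It is therefore enough to construct connected
pools.

\begin{defn}
The graph $G$ is \emph{$(D,c)$-uniform} if all degrees lie in $[D,cD]$.
Let $P$ be the transition matrix of its simple random walk, $\lambda_2$
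the second largest eigenvalue of $P$, and $\mu(v)=\deg(v)/(2|E|)$. The
\emph{spectral gap} is $\gamma=\min\{1,1-\lambda_2\}$. As in
\cite{CKMS}, the \emph{mixing time} $T$ is the least integer such that
$|P^t(x,y)-\mu(y)|\le(2cn)^{-2}$ for all $x,y$ and all $t\ge T$.
\end{defn}

\begin{defn}
A \emph{$\beta$-backbone} is a random nonempty connected set
$B\subseteq V$ such that
\[
\Pr\bigl[v\in\Gamma[B],\ B\cap A=\emptyset\bigr]\ge\beta
\]
for every $v\in V$ and every $A\subseteq V$ with $|A|\le d$.
\end{defn}

On a $k$-connected graph, backbones will be drawn from the following
structure. Put
\[
h=\lceil k/2\rceil,\qquad L=\lceil\log_8(2n/k)\rceil+1\ge2 .
\]

\begin{defn}\label{def:scaffold}
A \emph{scaffold} with root $o$ consists of a vertex set $F\ni o$, a
set $Z\subseteq F\setminus\{o\}$ of \emph{centers}, and, for each
$x\ne o$, a \emph{level} in $\{1,\dots,L\}$ and a collection of paths
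starting at $x$. These paths are the \emph{links} of $x$, and the last
vertex of a link is its \emph{head}. We require the following.
\begin{itemize}
\item Either $x$ has one link, with head in $Z\cup\{o\}$, or $x$ has
$h$ links with distinct heads in $V\setminus\{o\}$. In the second case
$x$ is \emph{branching}.
\item Every head of $x$ is $o$ or has a higher level than $x$.
\end{itemize}
The \emph{body} of a link is its vertex set with the head and the
vertices of $F$ removed. Let $q_x(y)$ be the fraction of the links of
$x$ whose body contains $y$. The \emph{load} of $y\neq o$ is
\[
\ell(y)=k\,\mathbf 1_{y\in F}+k\sum_{x\in Z}q_x(y)
        +\sum_{x\notin Z\cup\{o\}}q_x(y).
\]
\end{defn}

\section{Problem Setting and Main Results}\label{sec:res}
\textbf{Problem Statement.}
We are given $G$, a source $s$ and a sink $u$, possibly equal. We seek
a $(d,e)$-disjunct matrix with few rows, each of which is a walk from
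$s$ to $u$. In vertex testing, $s$ and $u$ lie in every pool, so their
columns are deleted, as in \cite{CKMS}.

Each design below describes one row, and the $m$ rows are drawn
independently. The vertex designs end by \emph{completing} a connected
set $B$ in a $2d$-connected graph, as follows. Fix $b\in B$. For each
$x\in\{s,u\}\setminus\{b\}$, add a path chosen uniformly from $2d$
internally disjoint $b$--$x$ paths. Also add each vertex of $\Gamma[B]$
with probability $1/(2d)$. All these choices are independent. If no
source or sink is prescribed, the paths are omitted and our results
hold with no column deleted.

\design{Design 1.}{
\emph{Given:} a $k$-connected graph.\par
\emph{Output:} a pool of vertices.\par
\emph{Construction:} Pick a uniform root $o$ and draw a scaffold from
Lemma~\ref{lem:scaffold}. Let $\theta=(100\ln L)/h$ and
$p=1-\exp(-\theta)$. Put each $x\ne o$ in a set $R$ independently with
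probability $p$. Independently, each $x\in R\cup Z$ selects at most one
link. If $x$ is not branching, it selects its only link. If $x$ is
branching and has at least $ph/2$ heads in $R$, it selects a uniform
link among those with head in $R$. Otherwise it selects nothing. Let
$B$ be the component of $o$ in the subgraph induced by $F$ and the
bodies of the selected links. Complete $B$.}

\design{Design 2.}{
\emph{Given:} a $(D,c)$-uniform graph.\par
\emph{Output:} a pool of vertices.\par
\emph{Construction:} Let $B$ be the vertex set of a random walk of
$\lfloor |E|/(2cdD)\rfloor-1$ steps started from $\mu$. Complete $B$.}

\design{Design 3.}{
\emph{Given:} a $(2d+1)$-edge-connected graph.\par
\emph{Output:} a pool of edges.\par
\emph{Construction:} Weight the edges as in
Proposition~\ref{prop:weights}. Draw a spanning tree $\cT$ with
probability proportional to the product of its weights. Add each edge
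of $G$ independently with probability $1/(2d)$.}

\begin{thm}\label{thm:main}
Let $C_0=10^6$. In each case below, the design runs in randomized
polynomial time and outputs a matrix consistent with $G$, which is
$(d,e)$-disjunct with probability at least $1-1/n$.
\begin{enumerate}
\item If $G$ is $k$-connected and $k\ge C_0d$, use Design~1 with
\[
m=O\Bigl(L^{C_0d/k}\bigl(d^2\log(n/d)+de\bigr)\Bigr).
\]
\item If $G$ is $(D,c)$-uniform and $\gamma D\ge16cd$, use Design~2
with
\[
m=O\bigl(d^2\log(n/d)+de\bigr).
\]
\item If $G$ is $(2d+1)$-edge-connected, use Design~3 with
\[
m=O\bigl(d^2\log(|E|/d)+d^2e\bigr).
\]
If $G$ is $(4d+1)$-edge-connected and the weights are computed for $2d$
in place of $d$, the term $d^2e$ becomes $de$.
\end{enumerate}
\end{thm}

The factor $L^{C_0d/k}$ never exceeds $L=O(\log n)$. It is at most $2$
when $k\ge C_0d\log_2L$, and this threshold is $O(d\log\log n)$. We
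have not tried to optimize $C_0$.

Parts 2 and 3 strengthen all four cases of the main theorem of
\cite{CKMS}, as the next statement and Table~\ref{tab:compare}
show.\footnote{The edge bounds in \cite{CKMS} are printed with
$\log(n/d)$. The union bound there runs over sets of edges, so we read
this as $\log(|E|/d)$, as does \cite{SW}. The two have the same order
for $d\le n^{1-\Omega(1)}$.}

\begin{coro}\label{cor:mixing}
Let $N$ be the number of items. For both vertex and edge testing,
$O(d^2\log(N/d)+de)$ walks from $s$ to $u$ give a $(d,e)$-disjunct
matrix on
\begin{enumerate}
\item every $(D,c)$-uniform graph with $D\ge32cdT$;
\item every $D$-regular graph with $D\ge16d/\gamma$, and so on
expanders with constant spectral gap and $D=\Omega(d)$.
\end{enumerate}
\end{coro}

\begin{table}
\caption{Required degree, and number of tests divided by
$d^2\log(N/d)$, up to constant factors.}\label{tab:compare}
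\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite{CKMS} & Corollary~\ref{cor:mixing}\\ \hline\hline
Required degree $D$ & $c^2dT^2$ & $cdT$\\ \hline
Vertices & $c^4T^2$ & $1$\\ \hline
Edges & $c^4T^2$ & $1$\\ \hline
Vertices, fixed sink & $c^8dT^4$ & $1$\\ \hline
Edges, fixed sink & $c^9dDT^4$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Our pools obey the same constraints as those of \cite{CKMS}, but they
are computed from the topology and are not simple random walks. Some
change of design is needed: it is observed in \cite{CKMS} that random
walks stopped at a sink lose a factor $d$ even on the complete graph.
\end{rem}

The second theorem shows that the dependence on connectivity in parts 1
and 3 is the right one.

\begin{thm}\label{thm:lower}
\mbox{}
\begin{enumerate}
\item For all sufficiently large $n$ and all $2\le d\le k\le n^{1/4}$,
there is a $k$-connected graph on $n$ vertices on which every
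vertex-consistent $d$-disjunct matrix has
\[
\Omega\left((\log n)^{d/(256k)}\cdot\frac{d^2\log n}{\log d}\right)
\]
rows. This holds for walks with arbitrary ends, even after the columns
of two suitable vertices are deleted.
\item For all $d\ge1$ and $j\ge3$, there is a $2d$-edge-connected graph
on $n=j(2d+1)$ vertices on which identifying up to $d$ defective edges
requires at least $n/(4d+2)$ walks.
\end{enumerate}
\end{thm}

\begin{rem}
For fixed $d\ge2$, the least vertex connectivity that guarantees a
$d$-disjunct matrix with $O(\log n)$ rows thus has order exactly
$\log\log n$. In general, the two vertex bounds differ in the constant
in the exponent, and by the factor $\log d$ that already separates the
classical bound from the unconstrained lower bound. We leave open
whether $C_0$ can be brought close to $2$ in the hypothesis
$k\ge C_0d$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main} and
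Corollary~\ref{cor:mixing}}\label{sec:upper}
We begin with five propositions, all proved in the appendix. We use the
Chernoff bound in the following form: a binomial variable with mean at
least $\nu$ is at most $\nu/2$ with probability at most $\exp(-\nu/8)$.

\begin{prop}\label{prop:union}
Suppose there are at most $N$ items, where $N\ge d$, and a random pool
separates each item from each set of at most $d$ others with
probability at least $\pi$. Then $m\ge(24d\ln(3N/d)+2e)/\pi$
independent pools are $(d,e)$-disjunct with probability at least
$1-1/N$.
\end{prop}

\begin{prop}\label{prop:complete}
In a $2d$-connected graph, the completion of a $\beta$-backbone is
connected and contains $s$ and $u$. It separates any $v$ from any
$A\subseteq V\setminus\{v,s,u\}$ with $|A|\le d$ with probability at
least $\beta/(16d)$.
\end{prop}

\begin{prop}\label{prop:binomial}
For $\theta>0$ and $p=1-\exp(-\theta)$,
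\[
\Pr[\mathrm{Bin}(h,p)<ph/2]\le\exp(-\theta h/20).
\]
\end{prop}

\begin{prop}\label{prop:spectral}
Let $G$ be $(D,c)$-uniform.
\begin{enumerate}
\item A $t$-step random walk started from $\mu$ misses $S\subseteq V$
with probability at most $\exp(-\gamma t\mu(S))$.
\item The vertex connectivity of $G$ is at least $\gamma D/2$.
\item $\gamma\ge1/(2T)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:weights}
If $G$ is $(2d+1)$-edge-connected, one can compute in polynomial time
positive edge weights for which the weighted random spanning tree
satisfies $\Pr[f\in\cT]\le4/(4d+1)$ for all $f\in E$.
\end{prop}

\subsection{Constructing a Scaffold}
Let $G$ be $k$-connected and fix a root $o$. Give the vertices weights
with $w(o)=0$ and $w(x)\ge1$ for $x\ne o$, and put $W=w(V)$. A
\emph{scale} is one of the numbers $1,8,8^2,\dots$.

A \emph{configuration} consists of a set $F\ni o$, centers
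$Z\subseteq F\setminus\{o\}$, and for each center $z$ a scale
$\rho(z)\ge w(z)$, called its \emph{rank}. The \emph{cost} of a walk is
the weight of the set of its vertices outside $F$, including its ends.
We write $\dist(x,y)$ for the least cost of an $x$--$y$ walk. A vertex
$x\ne o$ is \emph{$r$-settled} if one of the following holds.
\begin{itemize}
\item[(a)] $\dist(x,z)\le24r$, where $z$ is $o$ or a center of rank at
least $r$.
\item[(b)] There are at least $k/2$ vertices $y$ with $w(y)>r$, each
reached from $x$ by a path that costs at most $24r$ once $y$ is
removed.
\end{itemize}

\begin{lem}\label{lem:settle}
One can find in polynomial time a configuration in which every
$x\neq o$ is $r$-settled for every scale $r\ge w(x)$, and
\[
\Psi:=w(F)+48\sum_{z\in Z}\rho(z)\le\frac{98W}{k}.
\]
\end{lem}

\begin{IEEEproof}
The \emph{territory} of a center $z$ is
$\{y:\dist(z,y)\le12\rho(z)\}$. Let $U$ be the union of all
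territories. We start from $F=\{o\}$ and $Z=\emptyset$, and maintain
\begin{equation}\label{eq:invariant}
\Psi\le98\,w(U)/k .
\end{equation}
We use two operations.

A \emph{merge} is allowed when a walk passes through a set $Y$ of two
or more centers and has cost at most
$48(\rho(Y)-\max_{z\in Y}\rho(z))$. It adds the walk to $F$ and removes
from $Z$ all of $Y$ except one center of largest rank. This does not
increase $\Psi$. Each removed center is now at distance zero from a
center of at least the same rank.

A \emph{promotion} of $x$ at scale $r$ adds $x$ to $F$ and makes it a
center of rank $r$. We apply it only if $w(x)\le r$ and $x$ is not
already a center of rank at least $r$. It increases $\Psi$ by at most
$49r$ and makes $x$ $r$-settled.

Under both operations distances do not increase, $U$ does not shrink,
and settled vertices stay settled. In particular, merges preserve
\eqref{eq:invariant}.

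We treat the scales in increasing order, so that at scale $r$ all ranks
are at most $r$. Suppose that $w(x)\le r$ and $x\ne o$ is not
$r$-settled. We show that either a merge can be found, or promoting $x$
preserves \eqref{eq:invariant}.

Call a vertex a \emph{barrier} if it is $o$, has weight greater than
$r$, or lies in the territory of a center of rank $r$. The vertex $x$
is not a barrier. Take $k$ internally disjoint paths from $x$ to $o$.
On the $j$th path, grow an initial segment $Q_j$ from $x$, one vertex
at a time. Stop as soon as $w(Q_j\setminus(U\cup\{x\}))\ge r$, and call
$Q_j$ \emph{full}. Failing that, stop when the next vertex is a
barrier, and call $Q_j$ \emph{blocked}. In both cases $Q_j$ contains no
barrier and $w(Q_j\setminus U)\le3r$.

Fix $y\in Q_j$, and let $Q$ be the part of $Q_j$ from $x$ to $y$. We
reroute $Q$ as follows. At its first vertex $a$ in $U$, choose a center
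$z$ whose territory contains $a$. Let $a'$ be the last vertex of $Q$ in
that territory. Replace the segment from $a$ to $a'$ by cheapest paths
from $a$ to $z$ and from $z$ to $a'$, and repeat on the part of $Q$
after $a'$. The chosen centers are distinct. Their ranks are at most
$r/8$, because $Q$ contains no barrier. If $\sigma$ is the sum of these
ranks, the new walk costs at most $3r+24\sigma$.

If $\sigma>3r/8$, then more than three centers were chosen and
\[
3r+24\sigma<48(\sigma-r/8),
\]
so this walk allows a merge. If $\sigma\le3r/8$, then
$\dist(x,y)\le12r$. We may therefore assume that
\begin{equation}\label{eq:near}
\dist(x,y)\le12r\quad\text{for all $j$ and all $y\in Q_j$.}
\end{equation}

If some $Q_j$ were blocked by $o$, or by a vertex in the territory of a
center of rank $r$, then \eqref{eq:near} would give (a). Hence each
blocked segment is blocked by an interior vertex of its path of weight
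greater than $r$, and these vertices are distinct. Since (b) fails,
\eqref{eq:near} shows that fewer than $k/2$ segments are blocked. So
more than $k/2$ are full. By \eqref{eq:near}, promoting $x$ puts all of
them in its territory. Thus $w(U)$ grows by at least $kr/2$ while
$\Psi$ grows by at most $49r$, and \eqref{eq:invariant} is preserved.

There are at most $n$ promotions per scale, and every merge removes a
center, so each scale is finished in polynomial time. Finally, one of
$k$ internally disjoint $x$--$o$ paths has interior weight at most
$W/k$. Hence
\begin{equation}\label{eq:top}
\dist(x,o)\le2r\quad\text{if } r\ge\max\{w(x),W/k\},
\end{equation}
and the scales $r\ge W/k$ need no work. The lemma follows from
\eqref{eq:invariant}.
\end{IEEEproof}

To remove the weights we use the algorithmic minimax theorem of
\cite{FS}, in the following form. Suppose an oracle returns, for each
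probability vector $\omega$ on at most $n$ coordinates, a vector $\ell$
with entries in $[0,M]$, $M\ge1$, and $\langle\omega,\ell\rangle\le a$.
Then $O(M^2\log n)$ rounds of multiplicative weights produce a list of
oracle outputs whose average is at most $a+1$ in every coordinate.

\begin{lem}\label{lem:scaffold}
For every root $o$ of a $k$-connected graph, one can sample in
polynomial time a scaffold with $\bbE[\ell(y)]\le1200$ for all
$y\ne o$.
\end{lem}

\begin{IEEEproof}
Given a probability vector $\omega$ on $V\setminus\{o\}$, apply
Lemma~\ref{lem:settle} with $w(x)=1+n\omega(x)$, so that $W\le2n$. For
a center $x$, put $r(x)=8\rho(x)$. For any other $x\ne o$, let $r(x)$
be the least scale that is at least $w(x)$, so that $r(x)\le8w(x)$.
Give $x$ the level $\min\{L,1+\log_8r(x)\}$.

If $r(x)\ge W/k$, give $x$ one link to $o$, using \eqref{eq:top}.
Otherwise $x$ has level at most $L-1$, and we use the fact that it is
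$r(x)$-settled. Case (a) supplies one link. Its head is $o$ or a center
$z$ with $r(z)=8\rho(z)>r(x)$. Case (b) supplies $h$ links, whose heads
$y$ satisfy $r(y)\ge w(y)>r(x)$. This defines a scaffold in which the
body of each link of $x$ has weight at most $24r(x)$. Therefore
\begin{align*}
\sum_{y\neq o}w(y)\ell(y)
&\le k\,w(F)+192k\sum_{z\in Z}\rho(z)+192W\\
&\le4k\Psi+192W\le584W.
\end{align*}
Since $\omega\le w/n$, we get $\langle\omega,\ell\rangle\le1168$. All
loads are at most $2n^2$, so the minimax theorem gives a list of
polynomially many scaffolds with average loads at most $1169$. We
output a uniform member of the list.
\end{IEEEproof}

\subsection{Two Backbones}
We will use Harris's inequality \cite{Har}: if $R$ is a random set with
independent membership events, and $f_1,\dots,f_j$ are nonnegative
decreasing functions of $R$, then
$\bbE\prod_if_i\ge\prod_i\bbE f_i$.

\begin{lem}\label{lem:backbone}
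If $k\ge C_0d$, the set $B$ of Design~1 is a $\beta$-backbone with
$\beta=L^{-C_0d/k}/16$.
\end{lem}

\begin{IEEEproof}
Fix $v$ and $A$. We have $o\notin A$ with probability at least $1/2$.
Given such a root, Markov's inequality shows that $\ell(A)\le2400d$
with probability at least $1/2$. Fix a root and a scaffold with these
two properties. Then $F\cap A=\emptyset$, since every vertex of
$F\setminus\{o\}$ has load at least $k$.

\emph{Avoiding $A$.} Call a link \emph{bad} if its body meets $A$. At
most a fraction $q_x(A)$ of the links of $x$ are bad. For branching
$x$, let $b_x(R)$ be the number of its bad links with head in $R$, and
put
\[
g_x(R)=\min\{1,\ 2b_x(R)/(ph)\}.
\]
For any other $x\neq o$, let $g_x$ be $1$ if its link is bad and $0$ if
not. In both cases $g_x$ is increasing in $R$ and does not depend on
whether $x\in R$. Its mean satisfies $\bar g_x\le\min\{1,2q_x(A)\}$.

Given $R$, the selections are independent, and $x$ selects a bad link
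with probability at most $\mathbf 1_{x\in R\cup Z}\,g_x(R)$. By
Harris's inequality,
\begin{align*}
\Pr[B\cap A=\emptyset]
&\ge\bbE\prod_{x\ne o}\bigl(1-\mathbf 1_{x\in R\cup Z}\,g_x(R)\bigr)\\
&\ge\prod_{x\in Z}(1-\bar g_x)\prod_{x\notin Z\cup\{o\}}(1-p\bar g_x).
\end{align*}
The first product is at least $1-2\ell(A)/k\ge1/2$. For $g\in[0,1]$,
convexity gives
\[
1-pg=(1-g)+g\exp(-\theta)\ge\exp(-\theta g),
\]
so the second product is at least $\exp(-2\theta\ell(A))$. Since
$\theta\le(200\ln L)/k$ and $2\cdot200\cdot2400\le C_0$, we obtain
\begin{equation}\label{eq:avoid}
\Pr[B\cap A=\emptyset]\ge\tfrac12L^{-C_0d/k}.
\end{equation}

\emph{Reaching $v$.} We claim that
\begin{equation}\label{eq:reach}
\Pr[v\notin\Gamma[B]]\le(L+1)L^{-5}\le\frac1{4L}.
\end{equation}
This is clear if $v\in\Gamma[\{o\}]$, so assume otherwise. The
probability that $v$ has no neighbor in $R$ is at most
$\exp(-\theta k)\le L^{-5}$. If it has one, let $x_0$ be a uniform such
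neighbor, and let $x_{i+1}$ be the head of the link selected by $x_i$.
Levels increase along this \emph{trajectory}, and its vertices lie in
$R\cup Z\cup\{o\}$. It ends either at $o$ or at a \emph{stuck} vertex,
meaning a branching vertex with fewer than $ph/2$ heads in $R$. If it
ends at $o$, then all its links lie in $B$, so $x_0\in B$. It remains
to show that, for each $j$, it ends at a stuck vertex of level $j$ with
probability at most $L^{-5}$.

Let $R_j$ be the set of vertices of $R$ with level at most $j$. Define
a modified trajectory in which every uniform choice, including that of
$x_0$, is made among the candidates in $R_j$ only. It ignores the
threshold $ph/2$ and stops when there is no candidate. For a sequence
$\xi=(x_0,\dots,x_t)$ with increasing levels that ends at level $j$,
let $a(\xi,R_j)$ be the probability, given $R$, that the modified
trajectory begins with $\xi$. This depends only on $R_j$. A trajectory
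has at most one vertex of level $j$, so $\sum_\xi a(\xi,R_j)\le1$.

Given $R$, the true trajectory begins with $\xi$ with probability at
most $a(\xi,R_j)$. Indeed, if this probability is positive, then
passing to $R_j$ shrinks each candidate set while keeping the vertex
that $\xi$ requires. Whether $x_t$ is stuck depends only on vertices of
level greater than $j$, so it is independent of $R_j$. By
Proposition~\ref{prop:binomial}, it has probability at most
$\exp(-\theta h/20)=L^{-5}$. The probability of getting stuck at level
$j$ is thus at most
\[
\sum_\xi\bbE[a(\xi,R_j)]\,L^{-5}\le L^{-5},
\]
which proves \eqref{eq:reach}.

Since $C_0d\le k$, subtracting \eqref{eq:reach} from \eqref{eq:avoid}
leaves at least $L^{-C_0d/k}/4$. The choice of the root and the
scaffold costs a further factor $4$.
\end{IEEEproof}

\begin{lem}\label{lem:walk}
If $\gamma D\ge16cd$, the set $B$ of Design~2 is a $(1/2)$-backbone.
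\end{lem}

\begin{IEEEproof}
Let $x=|E|/(2cdD)$. Then $x\ge n/(4cd)\ge4$, so the walk has
$t\ge x/2$ steps and at most $x$ positions. Each position lies in $A$
with probability at most $cdD/(2|E|)$. Hence the walk meets $A$ with
probability at most $1/4$. The set $S$ of neighbors of $v$ has
$\mu(S)\ge D^2/(2|E|)$, so $\gamma t\mu(S)\ge\gamma D/(8cd)\ge2$. By
Proposition~\ref{prop:spectral}, the walk misses $S$ with probability
less than $1/4$.
\end{IEEEproof}

\subsection{Sets That a Random Tree Rarely Avoids}
Let $\cT$ be the tree of Design~3, and put
$\alpha(A)=\Pr[\cT\cap A=\emptyset]$. For $|A|\le d$,
Proposition~\ref{prop:weights} gives
\begin{equation}\label{eq:alpha}
\alpha(A)\ge1-\frac{4d}{4d+1}\ge\frac1{5d}.
\end{equation}
On its own, this leads to a bound that is cubic in $d$. We save a
factor $d$ by showing that few sets come close to \eqref{eq:alpha}.

The tool is the transfer current theorem (\cite{BP}; see
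\cite[Chapter~4]{LP} for weighted graphs). It provides a real symmetric
matrix $K=K^2$, indexed by $E$, such that
$\Pr[J\subseteq\cT]=\det K_J$ for all $J\subseteq E$. Here $K_J$ is the
principal submatrix on $J$. Inclusion--exclusion then gives
$\alpha(A)=\det(I-K_A)$.

\begin{lem}\label{lem:count}
Let $N=|E|+1$ and $a>0$. At most $N^{1+32ad}$ sets $A\subseteq E$
satisfy $|A|\le d$ and $\alpha(A)\le a$.
\end{lem}

\begin{IEEEproof}
There are at most $N^d$ sets of size at most $d$, so we may assume
$a<1/8$. Let $A$ be as in the statement. It is nonempty. The
eigenvalues $\kappa_1\ge\kappa_2\ge\cdots$ of $K_A$ are nonnegative,
and their sum is at most $1$ because $K_{ff}\le1/d$. For $i\ge2$ we
thus have $\kappa_i\le1/2$, and so $1-\kappa_i\ge4^{-\kappa_i}$. It
follows that
\[
a\ge\prod_i(1-\kappa_i)\ge(1-\kappa_1)/4 .
\]
Hence $\sum_{f,g\in A}K_{fg}^2\ge\kappa_1^2\ge1-8a$. Put
$\nu_f(g)=dK_{fg}^2$. By averaging, some $f\in A$ satisfies
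$\nu_f(A)\ge1-8a$. Assign $A$ to one such $f$.

Since $K$ is an orthogonal projection,
\[
\nu_f(E)=dK_{ff}\le1,\qquad \nu_f(g)\le dK_{ff}K_{gg}\le1/d.
\]
If $A$ and $A'$ are both assigned to $f$, then
$\nu_f(A\cap A')\ge1-16a$, and so $|A\cap A'|\ge(1-16a)d$. Their
symmetric difference therefore has at most $32ad$ elements. Thus at
most $N^{32ad}$ sets are assigned to each edge.
\end{IEEEproof}

\subsection{Counting the Tests}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
All pools are connected and contain $s$ and $u$, so they are walks from
$s$ to $u$. The running times follow from Lemma~\ref{lem:scaffold},
Proposition~\ref{prop:weights}, and the standard algorithms for
disjoint paths and weighted random spanning trees.

Part 1 follows from Lemma~\ref{lem:backbone} and
Propositions~\ref{prop:complete} and~\ref{prop:union}. In part 2, the
graph is $8d$-connected by Proposition~\ref{prop:spectral}, and the
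same argument applies with Lemma~\ref{lem:walk}.

In part 3, a pool separates an edge $f$ from a set $A\not\ni f$ of at
most $d$ edges with probability at least
\[
\alpha(A)\cdot\frac1{2d}\Bigl(1-\frac1{2d}\Bigr)^d
\ge\frac{\alpha(A)}{4d}.
\]
Group the pairs $(f,A)$ by $j=\lfloor5d\,\alpha(A)\rfloor$, which is at
least $1$ by \eqref{eq:alpha}. Lemma~\ref{lem:count} with $a=2j/(5d)$
shows that group $j$ has at most $N^{2+13j}\le N^{15j}$ pairs, where
$N=|E|+1$. A pool separates each of them with probability at least
$j/(20d^2)$. Take
\[
m=\lceil20d^2(136\ln N+2e)\rceil .
\]
By the Chernoff bound, a pair in group $j$ is separated by at most $e$
rows with probability at most $N^{-17j}$. The total failure probability
is at most $\sum_{j\ge1}N^{-2j}\le1/n$. Since $G$ is simple with
minimum degree above $2d$, we have $|E|>d^2$, and so
$\ln N=O(\log(|E|/d))$.

Finally, if the weights are computed for $2d$, then $\alpha(A)\ge1/2$
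whenever $|A|\le d$. In this case Proposition~\ref{prop:union} applies
with $\pi=1/(8d)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:mixing}]
In both cases $\gamma D\ge16cd$, using
Proposition~\ref{prop:spectral} in the first and $c=1$ in the second.
The graph is then $8d$-connected, and so $(4d+1)$-edge-connected. Apply
parts 2 and 3 of Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
\subsection{A Tree of Cliques}
Let $m^*(d,N)$ be the least number of rows of an unconstrained
$d$-disjunct matrix with $N$ columns. It is known \cite{DR,Fur,DH} that
\begin{equation}\label{eq:classical}
m^*(d,N)=\Omega\Bigl(\frac{d^2\log N}{\log(d+1)}\Bigr)
\quad\text{for }1\le d\le\sqrt N .
\end{equation}
We build a graph in which a connected pool can reach many of the
vertices only by occupying much of the routes to them. Put
\begin{gather*}
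H=\lfloor\sqrt{\log_2n}\rfloor,\qquad
a=\min\{k,\lfloor\tfrac14\log_2H\rfloor\},\\
b=\lceil k/a\rceil,\qquad q=\lfloor H^{1/(2a)}\rfloor,\qquad
\Delta=\tbinom{qa}{a}.
\end{gather*}
For large $n$ we have $a\ge2$ and
\begin{gather*}
4\le q\le H^{1/4},\qquad H^{1/4}\le q^a\le H^{1/2},\\
q^a\le\Delta\le(3q)^a\le H.
\end{gather*}

Take the complete $\Delta$-ary tree of depth $H$, and replace each node
by a clique. The clique of an internal node consists of $qa$
\emph{blocks} of $b$ vertices each. Its children are indexed by the
$a$-element sets of blocks, and the clique of a child is completely
joined to the corresponding $a$ blocks. The tree has at most
$2H^H=n^{o(1)}$ nodes, and each internal clique has at most $2qk$
vertices. So we can choose the leaf cliques to have at least
$\sqrt n+3$ vertices each, with $n$ vertices in total. If two columns
are to be deleted, we take them from a leaf clique.

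Every vertex outside the root clique has $ab\ge k$ neighbors in its
parent clique, and the root clique has more than $k$ vertices. The
graph is therefore $k$-connected.

Choose a leaf by descending to a uniform child at each step. Let $A$
consist of $\lceil d/2\rceil$ independent uniform vertices from the
union of the $H$ internal cliques on this path. Call a pool
\emph{useful} if it meets the clique of the leaf and misses $A$.

\begin{lem}\label{lem:useful}
Every fixed connected set $S$ is useful with probability at most
$2H^{-d/(128k)}$.
\end{lem}

\begin{IEEEproof}
If $S$ misses the root clique, it lies in the subtree of one child. It
is then useful with probability at most $1/\Delta\le H^{-1/4}$, which
suffices because $d\le k$.

Suppose that $S$ meets the root clique. To reach the leaf, $S$ must
meet, at every step of the descent, one of the $a$ blocks joined to the
chosen child. Call an internal node \emph{sparse} if $S$ misses at
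least $2a$ of its blocks. At a sparse node the requirement fails with
probability at least
\[
\tbinom{2a}{a}\big/\tbinom{qa}{a}\ge q^{-a}\ge H^{-1/2}.
\]
So the probability that the path has more than $H^{3/4}$ sparse nodes
and $S$ reaches the leaf is at most $\exp(-H^{1/4})\le H^{-1/4}$.

Now fix a path with at most $H^{3/4}$ sparse nodes. A uniform vertex of
its internal cliques lies in $S$ with probability at least
\[
(1-H^{-1/4})(1-2/q)/b\ge(1-3/q)/b .
\]
If $b=1$, then $a=k$, and the vertex lies outside $S$ with probability
at most $3/q\le q^{-1/5}\le H^{-1/(20k)}$. If $b>1$, then
$a\ge(\ln H)/8$ and $b\le2k/a$, and this probability is at most
\[
1-\frac1{4b}\le\exp\Bigl(-\frac a{8k}\Bigr)\le H^{-1/(64k)}.
\]
In both cases $S$ misses $A$ with probability at most $H^{-d/(128k)}$.
Adding $H^{-1/4}$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}, part 1]
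Consider a vertex-consistent $d$-disjunct matrix with $m$ rows. Fix any
outcome of the leaf and of $A$. Let $v$ be a column in the leaf clique,
and let $A'$ be a set of at most $\lfloor d/2\rfloor$ other columns
there. Some row separates $v$ from $A\cup A'$, and that row is useful.
So the useful rows, restricted to the leaf clique, are
$\lfloor d/2\rfloor$-disjunct. Taking expectations and using
Lemma~\ref{lem:useful}, we get
\[
2mH^{-d/(128k)}\ge m^*\bigl(\lfloor d/2\rfloor,\lceil\sqrt n\rceil\bigr).
\]
The claim follows from \eqref{eq:classical} and the choice of $H$.
\end{IEEEproof}

\subsection{A Ring of Cliques}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}, part 2]
Arrange $j$ cliques of size $2d+1$ in a cycle, and join the $i$th
clique to the next by a matching $M_i$ of $d$ edges. A cut either
splits a clique or contains two of the matchings, so the graph is
$2d$-edge-connected.

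Each $M_i$ is a possible defective set. For every $i$, some walk must
therefore meet exactly one of $M_i$ and $M_{i+1}$, with indices taken
modulo $j$. Deleting any two matchings disconnects the graph, so the
matchings met by one walk form a cyclic interval. A walk thus serves at
most two values of $i$, and at least $j/2=n/(4d+2)$ walks are needed.
\end{IEEEproof}

\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:union}}
Put $X=(3N/d)^d$, so that $X\ge N$. There are at most $NX$ pairs
$(v,A)$. Since $e\le m\pi/2$, a given pair is separated by at most $e$
rows with probability at most $\exp(-m\pi/8)\le X^{-3}$. The total
failure probability is at most $NX^{-2}\le1/N$.

\subsection{Proof of Proposition~\ref{prop:complete}}
Every added vertex lies in $\Gamma[B]$ or on an added path from $b$, so
the pool is connected. Condition on a set $B$ with $v\in\Gamma[B]$ and
$B\cap A=\emptyset$. At most $d$ of the $2d$ paths from $b$ to $s$ meet
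$A$, and the same holds for $u$. So the added paths miss $A$ with
probability at least $1/4$. Independently, the sample from $\Gamma[B]$
contains $v$ and misses $A$ with probability at least
$\frac1{2d}(1-\frac1{2d})^d\ge\frac1{4d}$.

\subsection{Proof of Proposition~\ref{prop:binomial}}
If $\theta\le2$, concavity gives $p\ge0.4\theta$, and the Chernoff
bound yields $\exp(-ph/8)\le\exp(-\theta h/20)$. If $\theta>2$, note
that the event requires more than $h/2$ failures. Its probability is
then at most $2^h\exp(-\theta h/2)\le\exp(-\theta h/20)$.

\subsection{Proof of Proposition~\ref{prop:spectral}}
These facts are standard, and the first goes back to \cite{AKS}. We
work in $L^2(\mu)$. If $\phi$ vanishes on $S$, the Cauchy--Schwarz
inequality gives $(\bbE_\mu\phi)^2\le(1-\mu(S))\|\phi\|^2$. Hence
\begin{align}
\langle\phi,P\phi\rangle
&\le(1-\gamma)\|\phi\|^2+\gamma(\bbE_\mu\phi)^2\nonumber\\
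&\le(1-\gamma\mu(S))\|\phi\|^2.\label{eq:dirichlet}
\end{align}
Also $|\langle\phi,P\phi\rangle|\le\langle|\phi|,P|\phi|\rangle$, so
the restriction $P'$ of $P$ to $V\setminus S$ has norm at most
$1-\gamma\mu(S)$. The walk misses $S$ with probability
$\langle\mathbf 1_{V\setminus S},(P')^t\mathbf 1_{V\setminus S}\rangle$,
which gives part 1.

For part 2, the claim is clear for a complete graph. Otherwise, let $X$
be a vertex cut, and let $Y$ be a component of $G-X$ with
$\mu(Y)\le1/2$. Apply \eqref{eq:dirichlet} with $\phi=\mathbf 1_Y$ and
$S=V\setminus Y$. It shows that at least
$(\gamma/2)\sum_{y\in Y}\deg(y)\ge\gamma D|Y|/2$ edges leave $Y$. They
all end in $X$, so there are at most $|X||Y|$ of them. Thus
$|X|\ge\gamma D/2$.

For part 3 we may assume $\lambda_2>0$. Take an eigenfunction $\phi$
for $\lambda_2$ with $\bbE_\mu\phi=0$, scaled so that
$\phi(x)=\max_y|\phi(y)|=1$ for some $x$. Then
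\[
1-\gamma T\le\lambda_2^T=\sum_y\bigl(P^T(x,y)-\mu(y)\bigr)\phi(y)
\le\frac12 .
\]

\subsection{Proof of Proposition~\ref{prop:weights}}
We follow the reweighting method of \cite{AGMOS}. Start with unit
weights, and put $\epsilon=1/(8d+4)$. While some edge has
$\Pr[f\in\cT]>4/(4d+1)$, multiply its weight by $1-\epsilon$. These
probabilities can be computed by the matrix-tree theorem. Let $\Sigma$
be the sum, over all spanning trees, of the product of their weights. A
step at $f$ multiplies $\Sigma$ by $1-\epsilon\Pr[f\in\cT]$. After $t$
steps, therefore,
\[
\Sigma\le n^n\exp\Bigl(-\frac{8\epsilon t}{8d+2}\Bigr).
\]

Every $2j$-edge-connected multigraph has $j$ edge-disjoint spanning
trees \cite{NW,Tut}. Applying this to $G$ with its edges doubled, we
obtain $2d+1$ spanning trees that use each edge of $G$ at most twice.
One of them was affected by at most $2t/(2d+1)$ steps. Using
$\ln(1-\epsilon)\ge-\epsilon/(1-\epsilon)$, we get
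\[
\Sigma\ge(1-\epsilon)^{2t/(2d+1)}
\ge\exp\Bigl(-\frac{8\epsilon t}{8d+3}\Bigr).
\]
The two bounds force $t=O(d^3n\log n)$. The procedure thus stops in
polynomial time, with the required weights.

\end{document}
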